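\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}\def\bH{{\mathbb H}}
\def\sB{{\mathcal B}}\def\sC{{\mathcal C}}\def\sE{{\mathcal E}}\def\sI{{\mathcal I}}
\def\F{{\mathbf F}}\def\e{{\mathbf e}}\def\1{{\bf 1}}
\def\eps{\varepsilon}\def\wh{\widehat}\def\wt{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[Jump kernels decaying at the boundary: a short proof]
{\bf A short proof of the boundary Harnack principle and Green function estimates for jump kernels decaying at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Song and Vondra\v{c}ek studied symmetric Markov processes in a $C^{1,1}$ open set whose jump kernel $\sB(x,y)|x-y|^{-d-\alpha}$ may vanish at the boundary and whose killing is critical or subcritical. They proved a boundary Harnack principle with exact decay rate, its failure for certain parameters, and sharp two-sided Green function estimates. We give a short proof of all three theorems under the original assumptions. A three-term barrier gives the exact decay rate in one step, and one iteration bounds a harmonic function by a weighted integral of itself. The proof needs no heat kernel estimate, Harnack inequality, box method or Carleson estimate.
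\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Much of the potential theory of the fractional Laplacian $\Delta^{\alpha/2}$, $\alpha\in(0,2)$, in an open set $D$ rests on two results. One is the boundary Harnack principle (BHP), proved by Bogdan \cite{Bog97} in Lipschitz domains and extended to all open sets in \cite{BKK08}. The other is the two-sided estimate of the Green function of a bounded $C^{1,1}$ open set \cite{CS98,Kul97}. In $C^{1,1}$ open sets both express decay of order $\delta(x)^{\alpha/2}$, where $\delta(x)$ is the distance from $x$ to $\partial D$. For the censored stable process with $\alpha>1$ the order is $\delta(x)^{\alpha-1}$, see \cite{BBC}.

Subordinating a killed process produces operators of a different kind,
\begin{equation}\label{e:L}
Lu(x)=\mathrm{p.v.}\int_D(u(y)-u(x))J(x,y)\,dy-\kappa(x)u(x),\qquad J(x,y)=\frac{\sB(x,y)}{|x-y|^{d+\alpha}},
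\end{equation}
in which $\sB$ tends to zero at the boundary. Kim, Song and Vondra\v{c}ek \cite{KSVa,KSVb} studied such operators in the half-space. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} treated $C^{1,1}$ open sets, where there is no scaling. Their main results are Theorems \ref{t:BHP}--\ref{t:Green} below. The decay rate is now $\delta(x)^p$, with $p$ determined by the strength of the killing.

The proof in \cite{CKSV} starts with heat kernel bounds and parabolic Harnack inequalities. Barriers then give a lower bound on exit probabilities with a non-sharp exponent, and the box method improves the exponent to $p$. Preliminary Green function bounds, Green potential estimates and Carleson's estimate follow, and together they give the BHP. The recent paper \cite{CKSV26}, on kernels that blow up at the boundary, follows the same route with a modified box method.

Our purpose is to give a direct proof. It is based on three observations.

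First, $L$ acts on $\phi\,\delta^q$, for smooth $\phi$, as it acts on $\delta^q$, up to terms of lower order. Hence
$$
\delta^p+\delta^{p+\eps}-2\phi\,\delta^{p-\eps}
$$
is subharmonic near the boundary for every cutoff $\phi\ge0$. The last term makes the function non-positive where $\phi=1$, and its main contribution to $L$ has the favorable sign. So the barrier is localized with no loss in the exponent, and the box method is not needed.

Second, there is a function $h\asymp(\delta\wedge1)^p$ that is superharmonic in all of $D$. Dynkin's formula for concave functions of $h$ bounds the time the process spends at each distance from the boundary. This gives Green potential estimates before anything is known about the Green function.

Third, the process conditioned by $h$ leaves every small ball by a long jump with probability bounded below, wherever the ball lies. For harmonic $f$ this yields a contraction for $\sup f/h$, and thus a bound on $f/h$ by an integral of $f$. This one estimate replaces the Harnack inequality, Carleson's estimate and the a priori bound $G(x,y)\le C|x-y|^{\alpha-d}$.

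Several ingredients come from earlier work. Proposition \ref{p:key} is a version of \cite[Proposition 6.9]{CKSV} with a smooth factor and a shorter proof. The inversion in Lemma \ref{l:F} is the one used in \cite{BBC,CKSV}. The two-term barriers $2\delta^p-\delta^{p+\eps}$ and $\delta^p+\delta^{p+\eps}$ are those of \cite[Lemma 7.1]{CKSV}. The counterexamples for Theorem \ref{t:fail} and the one-jump lower bound for the Green function follow the ideas of \cite{KSVb,CKSV}. Comparing a harmonic function with its integral against the jump kernel is the approach to the BHP in \cite{BKK08,BKuK,RS}. Dividing by $h$ is Doob's transform, and the iteration over radii is that of Giaquinta and Giusti \cite[Lemma 1.1]{GG}. All these steps are proved below. We quote only the general facts on Markov processes in Subsection \ref{ss:process}.

Organization of the paper: Section \ref{s:setup} states the assumptions and theorems. Sections \ref{s:geom} and \ref{s:operator} contain elementary preliminaries. Section \ref{s:key} computes the action of $L$ on powers of the distance, and Section \ref{s:barriers} applies it to Green potentials. The BHP and its failure are proved in Section \ref{s:bhp}, and the Green function estimates in Section \ref{s:green}.

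As for notation, $B_D(x,r):=D\cap B(x,r)$, $y=(\wt y,y_d)$, $\e_d:=(\wt0,1)$, $\bH_{-1}:=\{z\in\R^d:z_d>-1\}$, and
$$
\omega_r(x):=1\wedge\frac{\delta(x)}r .
$$
We write $f\lesssim g$ if $f\le Cg$, $f=O(g)$ if $|f|\lesssim g$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $d,\alpha,p,\wh R,\Lambda$, on the constants in the assumptions, and on an upper bound $R_0$ for the radii. We take $R_0=1$ for Theorems \ref{t:BHP} and \ref{t:fail}, and $R_0=1\vee\mathrm{diam}(D)$ for Theorem \ref{t:Green}.

\section{Set-up and main results}\label{s:setup}

\subsection{Assumptions on $D$, $\sB$ and $\kappa$}

The assumptions are those of \cite{CKSV}, and we keep their labels. Let $d\ge2$ and $\alpha\in(0,2)$. Let $D\subsetneq\R^d$ be a $C^{1,1}$ open set with characteristics $(\wh R,\Lambda)$, normalized so that $\wh R\le1\wedge(2\Lambda)^{-1}$. Thus each $Q\in\partial D$ is the origin of an orthonormal coordinate system CS$_Q$ in which
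$$
B_D(Q,\wh R)=\{y\in B(0,\wh R):y_d>\Psi(\wt y)\},
$$
where $\Psi(\wt 0)=|\nabla\Psi(\wt 0)|=0$ and $\nabla\Psi$ is $\Lambda$-Lipschitz.

Let $\Phi_1,\Phi_2,\ell$ be positive Borel functions on $(0,\infty]$, equal to $1$ on $[1,\infty]$. Assume that $1\lesssim\Phi_i(r)/\Phi_i(s)\lesssim(r/s)^{\overline\beta_i}$ for $0<s\le r\le1$, and let $\beta_i\ge0$ be the lower Matuszewska index of $\Phi_i$. For every $\eps>0$ there is to be $c_\eps>0$ such that, for $0<s\le r\le1$,
\begin{equation}\label{e:scaling}
\frac{\Phi_i(r)}{\Phi_i(s)}\ge c_\eps\Big(\frac rs\Big)^{\beta_i-(\eps\wedge\beta_i)},\qquad
c_\eps\Big(\frac rs\Big)^{-(\eps\wedge\beta_1)}\le\frac{\ell(r)}{\ell(s)}\le c_\eps^{-1}\Big(\frac rs\Big)^{\eps\wedge\beta_2}.
\end{equation}
The bound on $\Phi_i$ holds by the definition of $\beta_i$, and the bounds on $\ell$ are an assumption. The Borel functions $\sB:D\times D\to(0,\infty)$ and $\kappa:D\to[0,\infty)$ satisfy the following conditions.

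\medskip\noindent{\bf (B1)} $\sB$ is symmetric.

\smallskip\noindent{\bf (B3)} If $\alpha\ge1$, then for some $\theta_0>\alpha-1$,
$$
|\sB(x,x)-\sB(x,y)|\lesssim\bigg(\frac{|x-y|}{\delta(x)\wedge\delta(y)\wedge\wh R}\bigg)^{\theta_0}.
$$

\noindent{\bf (B4-c)} With the convention $c/0=\infty$,
$$
\sB(x,y)\asymp\Phi_1\Big(\frac{\delta(x)\wedge\delta(y)}{|x-y|}\Big)\Phi_2\Big(\frac{\delta(x)\vee\delta(y)}{|x-y|}\Big)\,\ell\Big(\frac{\delta(x)\wedge\delta(y)}{(\delta(x)\vee\delta(y))\wedge|x-y|}\Big).
$$

\noindent{\bf (K3)} $\kappa$ is bounded on $\{\delta\ge1\}$. There are $\eta_0>0$ and $C_9\ge0$, with $C_9>0$ if $\alpha\le1$, such that
$$
|\kappa(x)-C_9\sB(x,x)\delta(x)^{-\alpha}|\lesssim\delta(x)^{-\alpha+\eta_0}\quad\text{if }\delta(x)<1 .
$$

For the last condition, let $z^*:=-z/(1+z_d)$ for $z\in\bH_{-1}$, and define
\begin{align*}
E^Q_\nu&:=\big\{y\text{ in CS}_Q:\ |\wt y|<\wh R/32,\ \ 4(\wh R/8)^{-\nu}|\wt y|^{1+\nu}<y_d<\wh R/16\big\}\subset D,\\
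C(\alpha,q,F)&:=\int_{\R^{d-1}}\int_0^1\frac{(t^q-1)(1-t^{\alpha-1-q})}{(1-t)^{1+\alpha}}\,\frac{F((t-1)\wt u,t-1)}{(1+|\wt u|^2)^{(d+\alpha)/2}}\,dt\,d\wt u .
\end{align*}

\noindent{\bf (B5)} There are $\nu\in(0,1]$, $\theta_1,\theta_2>0$, and Borel functions $\F_0^i:\bH_{-1}\to[0,\infty)$ and $\mu^i\asymp1$ on $D$, $1\le i\le i_0$, such that for $Q\in\partial D$, $x,y\in E^Q_\nu$ and $w\in\{x,y\}$, in CS$_Q$,
$$
\Big|\sB(x,y)-\sum_{i=1}^{i_0}\mu^i(w)\F_0^i\Big(\frac{y-x}{x_d}\Big)\Big|\lesssim\frac{(\delta(x)\vee\delta(y)\vee|x-y|)^{\theta_1+\theta_2}}{(\delta(x)\wedge\delta(y)\wedge|x-y|)^{\theta_1}} .
$$
Put $\F^i(z):=(\F^i_0(z)+\F^i_0(z^*))/2$. If $C_9>0$, it is also required that $i_0=1$, $\mu^1(x)=\sB(x,x)$ and $C_9<\lim_{q\uparrow\alpha+\beta_1}C(\alpha,q,\F^1)$.

\medskip
If $C_9=0$, set $p:=\alpha-1$. If $C_9>0$, let $p\in((\alpha-1)_+,\alpha+\beta_1)$ be the solution of $C(\alpha,p,\F^1)=C_9$. With $\F_x:=\sum_i\mu^i(x)\F^i$, in both cases
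\begin{equation}\label{e:p}
(\alpha-1)_+/2<p<\alpha+\beta_1,\qquad C_9\sB(x,x)=C(\alpha,p,\F_x)\quad\text{for }x\in D .
\end{equation}

\emph{All of the above assumptions are in force throughout the paper.}

\subsection{The process}\label{ss:process}

Let $Y$ be the Hunt process of the regular Dirichlet form on $L^2(D)$ obtained by closing
$$
\sE(u,v)=\frac12\iint_{D\times D}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\int_Duv\kappa\,dx,\qquad u,v\in\mathrm{Lip}_c(D).
$$
Its lifetime is $\zeta$. Functions vanish at the cemetery point, which is also the value of $Y_\infty$.

The form determines $Y$ only up to an exceptional set of starting points, so a statement about every point presupposes a choice of version. As in \cite{CKSV}, $Y$ is the version that starts from every point of $D$ and has absolutely continuous transition probabilities. Its existence is an interior matter. By \cite[Section 3]{KSVc}, if $\sB$ is symmetric, bounded and locally bounded away from zero, and $\kappa$ is locally bounded, then $Y$ can start from every point, and its parts in relatively compact open sets are strongly Feller. Together with symmetry this gives absolute continuity. We use it only to pass from almost every point to every point.

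For open $U\subset D$ let
$$
\tau_U:=\inf\{t\ge0:Y_t\notin U\},\qquad G_Uf(x):=\E_x\int_0^{\tau_U}f(Y_t)\,dt .
$$
The Green function $G(x,y)$ is the time integral of the transition density. We use the following general facts, see \cite[Sections 4.1--4.4]{FOT} and \cite[II.2.8, II.2.12]{BG}. Each $G_U$ is symmetric with respect to Lebesgue measure. The function $G$ is a density of $G_D$, is symmetric, and is excessive in each variable. If $u$ is excessive, then $\E_xu(Y_{\tau_U})\le u(x)$ and $t\mapsto u(Y_t)$ is a.s.\ right continuous.

A measurable $f:D\to[0,\infty]$ is \emph{regular harmonic} in $U$ if $f(x)=\E_xf(Y_{\tau_U})$ for all $x\in U$. By the strong Markov property, it is then regular harmonic in each open subset of $U$. It is \emph{harmonic} in an open set $V\subset D$ if it is finite on $V$ and regular harmonic in every open $U$ with $\overline U\subset V$.

\subsection{Main results}

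For $Q\in\partial D$, let $\mathcal H(Q,r)$ be the class of non-negative Borel functions on $D$ that are harmonic in $B_D(Q,r)$ and vanish continuously on $\partial D\cap B(Q,r)$. The following theorems are due to \cite{CKSV}.

\begin{thm}[Boundary Harnack principle]\label{t:BHP}
Let $p<\alpha+(\beta_1\wedge\beta_2)$. Then, uniformly in $Q\in\partial D$, $0<r\le\wh R$ and $f\in\mathcal H(Q,r)$,
$$
\frac{f(x)}{\delta(x)^p}\asymp\frac{f(y)}{\delta(y)^p}\qquad\text{for }x,y\in B_D(Q,r/2).
$$
\end{thm}

The second theorem involves one more condition.

\smallskip\noindent{\bf (F)} For each $r\in(0,\wh R]$ there is $c(r)>0$ such that
$$
\liminf_{s\to0}\frac{\Phi_2(t/r)\,\ell(s/t)}{\ell(s)}\ge c(r)\,t^{p-\alpha}\qquad\text{for }0<t\le r .
$$

\begin{thm}\label{t:fail}
Assume {\bf (F)}, and let $Q\in\partial D$ and $0<r\le\wh R/40$. There is no constant $C$ such that $f(x)/f(y)\le Cg(x)/g(y)$ for all $x,y\in B_D(Q,r/2)$ and all $f,g\in\mathcal H(Q,r)$ that are positive in $B_D(Q,r)$. Thus even the inhomogeneous non-scale-invariant BHP fails.
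\end{thm}

The third theorem holds for all admissible $p$. Put
$$
\Upsilon(s):=\int_{s\wedge1}^2t^{2\alpha-2p-1}\Phi_1(t)\Phi_2(t)\,dt .
$$

\begin{thm}\label{t:Green}
If $D$ is bounded, then for all $x,y\in D$,
$$
G(x,y)\asymp\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^p\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^p\,\Upsilon\Big(\frac{\delta(x)\vee\delta(y)}{|x-y|}\Big)\frac1{|x-y|^{d-\alpha}} .
$$
\end{thm}

\section{On $C^{1,1}$ open sets and the jump kernel}\label{s:geom}

This section records what we need about the geometry of $D$ and the size of $J$. Put $R:=\wh R/2$ and $r_0:=R/20$. For $x\in D$, let $Q_x$ be a nearest point of $\partial D$.

\begin{lemma}\label{l:geom}
(i) Let $Q\in\partial D$. In CS$_Q$ we have $t\e_d\in D$ and $\delta(t\e_d)=t$ for $0<t\le R$, and
\begin{equation}\label{e:flat}
|\delta(y)-y_d|\le|\wt y|^2/R\qquad\text{for }y\in D\text{ with }|y_d|\le R/2 .
\end{equation}
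(ii) Each $x\in D$ equals $\delta(x)\e_d$ in CS$_{Q_x}$. On $D\cap\{\delta<R/4\}$ the function $\delta$ is locally $C^{1,1}$, with $|\nabla^2\delta|\le2/R$ a.e.

\noindent(iii) For $x\in D$ and $0<\rho\le r_0$ there is a ball $A(x,\rho)\subset D$ of radius $\rho$ whose points $y$ satisfy $4\rho<|y-x|<6\rho$ and $\delta(y)\ge(\delta(x)+\rho)/2$.
\end{lemma}

\begin{proof}
Since $|\Psi(\wt y)|\le|\wt y|^2/(8R)$, the ball $B(R\e_d,R)$ lies in $D$ and the ball $B(-R\e_d,R)$ lies outside $D$. So $R-|y-R\e_d|\le\delta(y)\le|y+R\e_d|-R$ for $y\in D$, which gives (i).

The ball $B(x,\delta(x))$ is externally tangent to the outer ball at $Q_x$, so $x=\delta(x)\e_d$. If $\delta(x)<R/4$, then \eqref{e:flat} gives $|\delta(y)-\delta(x)-\e_d\cdot(y-x)|\le|y-x|^2/R$ for $y\in B_D(x,R/4)$. Thus $|\cdot|^2/R\pm\delta$ are locally convex, and (ii) follows.

For (iii), take the ball centered at $x+5\rho\e_d$. If $\delta(x)+5\rho\le R$, then $\delta\ge\delta(x)+4\rho$ on it, by (i). Otherwise $\delta(x)>15\rho$, and $\delta\ge\delta(x)-6\rho$ on it.
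\end{proof}

Define a symmetric function $b$ on $(0,\infty)^2$ by $b(s,t):=\Phi_1(s)\Phi_2(t)\ell(s/t)$ for $s\le t\le1$, and by $b(s,t):=b(s\wedge1,t\wedge1)$ in general. Then {\bf (B4-c)} says that
\begin{equation}\label{e:j}
J(x,y)\asymp j(\delta(x),\delta(y),|x-y|),\qquad j(s,t,\rho):=\rho^{-d-\alpha}\,b(s/\rho,t/\rho).
\end{equation}
Let $\beta:=\beta_1\wedge\beta_2$ if $p<\alpha+(\beta_1\wedge\beta_2)$, and $\beta:=\beta_1$ otherwise. Fix $\gamma\in[0,\beta)\cup\{0\}$ with
$$
p<\alpha+\gamma .
$$

\begin{lemma}\label{l:b}
There is $N_0$ such that $1\lesssim b(s',t)/b(s,t)\lesssim(s'/s)^{N_0}$ for all $0<s\le s'$ and $t>0$. If $s\le s'\le2$, and either $s'\le t$ or $p<\alpha+(\beta_1\wedge\beta_2)$, then
\begin{equation}\label{e:decay}
b(s,t)\lesssim(s/s')^\gamma\,b(s',t).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $s',t\le1$. The ratio $b(s',t)/b(s,t)$ equals
$$
\frac{\Phi_1(s')\,\ell(s'/t)}{\Phi_1(s)\,\ell(s/t)}\quad\text{if }s'\le t,\qquad\qquad\frac{\Phi_2(s')\,\ell(t/s')}{\Phi_2(s)\,\ell(t/s)}\quad\text{if }t\le s .
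$$
Both are $O((s'/s)^{N_0})$ for some $N_0$. By \eqref{e:scaling} they are at least $c_\eps^2(s'/s)^{\beta_i-2(\eps\wedge\beta_i)}$, with $i=1$ and $i=2$ respectively. Take $\eps$ small. If $s<t<s'$, multiply the estimates for the pairs $(s,t)$ and $(t,s')$.
\end{proof}

In particular, $b$ and $j$ change by a bounded factor when their arguments do. Since $b(1,1)=1$, we have $\sB(x,y)\asymp1$ when $\delta(x)\wedge\delta(y)\gtrsim|x-y|$. We use these two facts without comment. The lemma also gives, with $N:=d+\alpha+2N_0$,
\begin{equation}\label{e:Bbound}
\sB(x,y)\lesssim\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^\gamma,\qquad j(s,t,\rho)\lesssim\Big(\frac{\rho'}\rho\Big)^Nj(s,t,\rho')\quad\text{for }\rho\le\rho' .
\end{equation}

\section{Analysis of the operator $L$}\label{s:operator}

Here we connect $L$ with $Y$. Let $\sC$ be the class of bounded, locally $C^{1,1}$ functions on $D$. If $\alpha<1$, the inequality in {\bf (B3)} holds with $\theta_0:=0$. In all cases put $\theta:=(2-\alpha)\wedge(1+\theta_0-\alpha)>0$.

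Let $u\in\sC$ and $s\le\delta(x)\wedge\wh R$, and suppose that $s|\nabla u|+s^2|\nabla^2u|\le K$ a.e.\ on $B(x,s/2)$. Then
\begin{equation}\label{e:near}
\bigg|\int_{\eps<|y-x|<\rho}(u(y)-u(x))J(x,y)\,dy\bigg|\lesssim Ks^{-\alpha}(\rho/s)^\theta,\qquad0<\eps<\rho\le s/2 .
\end{equation}
Indeed, the odd function $\nabla u(x)\cdot(y-x)\,\sB(x,x)|x-y|^{-d-\alpha}$ has integral zero. By Taylor's formula and {\bf (B3)}, the rest of the integrand is $O\big(K[(|x-y|/s)^2+(|x-y|/s)^{1+\theta_0}]\,|x-y|^{-d-\alpha}\big)$. So $Lu$ is well defined and locally bounded for $u\in\sC$.

\begin{lemma}\label{l:Dynkin}
Let $U\subset D$ be open and $x\in U$.

\noindent(i) If $f\ge0$ vanishes on $D\cap\overline U$, then $\E_xf(Y_{\tau_U})=G_U\big[\int_DJ(\cdot,y)f(y)\,dy\big](x)$.

\noindent(ii) If $U$ is relatively compact in $D$ and $u\in\sC$, then $\E_xu(Y_{\tau_U})=u(x)+G_ULu(x)$.

\noindent(iii) If $u\in\sC$, $u\ge0$ and $Lu\le0$ on $D$, then $\E_xu(Y_{\tau_U})+G_U(-Lu)(x)\le u(x)$.

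\noindent(iv) Every $f\in\mathcal H(Q,r)$ is regular harmonic in $B_D(Q,r')$ for $r'<r$.
\end{lemma}

\begin{proof}
Let $u\in\sC$ have compact support in $D$. By \eqref{e:near}, the truncated integrals defining $Lu(x)$ are bounded by $C_u(1+|x|)^{-d-\alpha}$. Symmetrizing them and passing to the limit gives $\sE(u,v)=-\int vLu$ for $v\in\mathrm{Lip}_c(D)$. So the $L^2$-generator maps $u$ to $Lu$, and the semigroup of $Y$ satisfies $P_tu-u=\int_0^tP_sLu\,ds$ a.e. Applying $P_\eps$ and letting $\eps\downarrow0$ shows that this holds everywhere. Thus $u(Y_t)-\int_0^tLu(Y_s)\,ds$ is a $\P_x$-martingale, and
\begin{equation}\label{e:mart}
\E_xu(Y_{t\wedge\tau_U})=u(x)+\E_x\int_0^{t\wedge\tau_U}Lu(Y_s)\,ds .
\end{equation}
Letting $t\to\infty$ proves (i), the Ikeda--Watanabe formula, for $0\le f\in C_c^\infty(D\setminus\overline U)$. Both sides of (i) are integrals of $f$ against measures on $D\setminus\overline U$, so (i) holds in general.

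In (ii), first apply (i) to the indicator of a closed ball in $D\setminus\overline U$ to see that $\E_x\tau_U<\infty$. Take $\phi\in C_c^\infty(D)$ equal to $1$ near $\overline U$. Apply \eqref{e:mart} with $t\to\infty$ to $\phi u$, and (i) to the positive and negative parts of $(1-\phi)u$.

For the rest, let $U_n:=\{y\in U:\delta(y)>1/n,\ |y|<n\}$. For $t<\zeta$ the path $Y_{[0,t]}$ is relatively compact in $D$. Hence $\tau_{U_n}\uparrow\tau_U$, with equality for large $n$ on $\{\tau_U<\zeta\}$. Now (iii) follows from (ii) for $U_n$ and Fatou's lemma. In (iv), with $U=B_D(Q,r')$,
$$
f(x)=\E_x[f(Y_{\tau_U});\tau_{U_n}=\tau_U]+\E_x[f(Y_{\tau_{U_n}});\tau_{U_n}<\tau_U].
$$
The first term increases to $\E_xf(Y_{\tau_U})$. The second is at most $\sup_{U\setminus U_n}f$, which tends to $0$.
\end{proof}

\section{Key estimate on powers of the distance}\label{s:key}

This is the only section that uses {\bf (B5)}. Fix a compact interval $I\subset((\alpha-1)_+/2,\alpha+\gamma)$ with $p$ in its interior, and put
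$$
\lambda_q(x):=C(\alpha,q,\F_x)-C(\alpha,p,\F_x),\qquad q\in I,\ x\in D .
$$
Let $x,y\in E^Q_\nu$ and $z=(y-x)/x_d$, so that $z^*=(x-y)/y_d$. Averaging {\bf (B5)} for the pairs $(x,y)$ and $(y,x)$, both with $w=x$, gives
\begin{equation}\label{e:B5}
|\sB(x,y)-\F_x(z)|\lesssim\frac{(\delta(x)\vee\delta(y)\vee|x-y|)^{\theta_1+\theta_2}}{(\delta(x)\wedge\delta(y)\wedge|x-y|)^{\theta_1}} .
\end{equation}

\begin{lemma}\label{l:F}
(i) $\F_x(z)\lesssim1\wedge|z|^{-\gamma}$ for $z\ne0$, and $\F_x(z)\gtrsim1$ for $0<|z|\le1/2$.

\noindent(ii) Uniformly in $x\in D$, $q\in I$ and $0<\eps\le1/2$,
$$
\int_{\bH_{-1},\,|z|>\eps}\big((1+z_d)^q-1\big)\frac{\F_x(z)}{|z|^{d+\alpha}}\,dz=C(\alpha,q,\F_x)+O(\eps^{2-\alpha}).
$$
(iii) $\lambda_q(x)$ is bounded on $I\times D$, and $\inf_{x\in D}\lambda_q(x)/(q-p)>0$ for each $q\in I\setminus\{p\}$.
\end{lemma}

\begin{proof}
(i) Fix $Q$ and $z$, take $x=s\e_d$ and $y=x+sz$, and let $s\downarrow0$. Eventually $x,y\in E^Q_\nu$. By \eqref{e:flat}, $\delta(y)/s\to1+z_d$, so the right side of \eqref{e:B5} tends to $0$. Since $\F_w\asymp\sum_i\F^i$ for all $w\in D$, the bounds follow from those for $\sB(x,y)$.

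(ii) Write $t=1+z_d$ and $m(dz)=\F_x(z)|z|^{-d-\alpha}dz$ on $\bH_{-1}$. The substitution $z=(t-1)(\wt u,1)$ gives
\begin{equation}\label{e:C}
C(\alpha,q,\F_x)=\int_{t<1}\Gamma_q(t)\,m(dz),\qquad\Gamma_q(t):=(t^q-1)+(t^{-q}-1)t^{\alpha-1}.
\end{equation}
The integral in (ii) converges absolutely by (i). The involution $z\mapsto z^*$ preserves $\F_x$, sends $t$ to $1/t$ and $|z|$ to $|z|/t$, and has Jacobian $t^{-d-1}$. Applying it on $\{t>1\}$ turns the integral into
$$
\int_{t<1,\ |z|>\eps}\Gamma_q(t)\,m(dz)+\int_{t<1,\ \eps t<|z|\le\eps}(t^{-q}-1)t^{\alpha-1}\,m(dz).
$$
Since $\Gamma_q(t)=O(|z|^2)$ for $|z|\le1/2$, the first term is $C(\alpha,q,\F_x)+O(\eps^{2-\alpha})$. In the second term the integrand is $O(\eps)$ and $\eps-\eps^2<|z|\le\eps$, so it is $O(\eps^{2-\alpha})$.

(iii) Boundedness follows from (i) and (ii) with $\eps=1/2$. For $t<1$ and $q>(\alpha-1)/2$ we have $\partial_q\Gamma_q(t)=(t^q-t^{\alpha-1-q})\log t>0$. Now use \eqref{e:C} and the lower bound in (i).
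\end{proof}

Fix a smooth non-decreasing function $\chi$ with $\chi(t)=t$ for $t\le1/2$ and $\chi(t)=1$ for $t\ge1$. For $0<r\le r_0$ put
$$
\psi=\psi_r:=\chi(\delta/r).
$$
Then $\psi\asymp\omega_r$ and $\psi\le1$. By Lemma \ref{l:geom}(ii), $\psi\in\sC$ and $r|\nabla\psi|+r^2|\nabla^2\psi|\lesssim1$.

\begin{prop}\label{p:key}
There is $\eta>0$ with the following property. Let $q\in I$ and $0<r\le r_0$, and let $\phi\in C^2(\R^d)$ satisfy $|\phi|+r|\nabla\phi|+r^2|\nabla^2\phi|\lesssim1$. Then, uniformly in $q$, $r$ and $\phi$,
$$
r^\alpha L(\phi\psi^q)=\lambda_q\,\phi\,\psi^{q-\alpha}+O(\psi^{q-\alpha+\eta})\qquad\text{on }D .
$$
\end{prop}

\begin{proof}
Fix $x\in D$. Put $u:=\phi\psi^q$, $\sigma:=\psi(x)$ and $s:=\delta(x)\wedge r\asymp\sigma r$. On $B(x,s/2)$ we have $\psi\asymp\sigma$, so \eqref{e:near} applies with $K\lesssim\sigma^q$. If $\sigma$ is bounded below, this gives $|Lu(x)|\lesssim r^{-\alpha}$, which is the claim. So assume that $\sigma$ is smaller than a suitable constant. Then $s=\delta(x)=\sigma r\le\sigma$. Let
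$$
n:=4+\alpha+\max I+2\theta_1+\theta_2,\qquad M:=\sigma^{-(\nu\wedge\theta_2)/n}.
$$
Thus $M$ is large, and $\sigma$, $\sigma^\nu$ and $\sigma^{\theta_2}$ are at most $M^{-n}$.

Work in CS$_{Q_x}$, where $x=s\e_d$, and substitute $y=x+sz$. By {\bf (K3)} and \eqref{e:p},
$$
s^\alpha\sigma^{-q}Lu(x)=X-\phi(x)C(\alpha,p,\F_x)+O(\sigma^{\eta_0}),\quad X:=\mathrm{p.v.}\int_{y\in D}\frac{u(y)-u(x)}{\sigma^q}\,\frac{\sB(x,y)}{|z|^{d+\alpha}}\,dz .
$$
By Lemma \ref{l:F}(ii), it suffices to show that $X=X_0+O(M^{-c})$ with $c>0$ independent of $q$, where
$$
X_0:=\phi(x)\int_{\bH_{-1},\,|z|>1/M}\big((1+z_d)^q-1\big)\frac{\F_x(z)}{|z|^{d+\alpha}}\,dz .
$$
If $y\in D$ and $|z|\le M$, then $\delta(y)\le|y|\le s(1+M)\le r/2$. So, by \eqref{e:flat},
\begin{equation}\label{e:zoom}
\frac{\psi(y)}\sigma=\frac{\delta(y)}s,\qquad\Big|\frac{\delta(y)}s-(1+z_d)\Big|\le\frac{\sigma M^2}R\le\frac1{2M}.
\end{equation}
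We split both integrals into four regions.

\smallskip\noindent\emph{Region 1: $|z|\le1/M$.} This contributes $O(M^{-\theta})$ to $X$, by \eqref{e:near}, and nothing to $X_0$.

\smallskip\noindent\emph{Region 2: $|z|\ge M$.} Here $\psi(y)\lesssim\sigma|z|$. By \eqref{e:Bbound} and Lemma \ref{l:F}(i), both integrands are $O(|z|^{q-\gamma-d-\alpha})$. Both contributions are $O(M^{\max I-\alpha-\gamma})$.

\smallskip\noindent\emph{Region 3: $|z|<M$ and $1+z_d\le1/M$.} By \eqref{e:zoom}, both integrals extend over subsets of the slab $|1+z_d|\le1/M$, and both integrands are $O((1+|z|)^{-d-\alpha})$. Both contributions are $O(1/M)$.

\smallskip\noindent\emph{Region 4: $1/M<|z|<M$ and $1+z_d>1/M$.} Here $s/M<y_d<2sM$ and $|\wt y|^{1+\nu}\le s\sigma^\nu M^2\le s/M^2$. So $x,y\in E^{Q_x}_\nu$, and in particular $y\in D$. The numbers $\delta(x)$, $\delta(y)$ and $|x-y|$ lie in $[s/(2M),2sM]$. From \eqref{e:B5}, \eqref{e:zoom} and $|\phi(y)-\phi(x)|\lesssim\sigma M$ we get
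$$
|\sB(x,y)-\F_x(z)|\lesssim M^{2\theta_1+\theta_2-n},\qquad\big|\sigma^{-q}u(y)-\phi(x)(1+z_d)^q\big|\lesssim M^{q+3-n}.
$$
Also $\sB\lesssim1$, $(1+z_d)^q\lesssim M^q$ and $\int_{|z|>1/M}|z|^{-d-\alpha}dz\lesssim M^\alpha$. By the choice of $n$, the two contributions differ by $O(1/M)$.
\end{proof}

\section{Barriers and estimates of Green potentials}\label{s:barriers}

\subsection{Two barriers}

Fix $\eps\in(0,\eta/3]$ with $p\pm\eps\in I$. Let $r$ and $\phi$ be as in Proposition \ref{p:key}, with $\phi\ge0$, and put
\begin{equation}\label{e:barriers}
u:=2\psi^p-\psi^{p+\eps},\qquad v:=\psi^p+\psi^{p+\eps}-2\phi\,\psi^{p-\eps}.
\end{equation}
For the three exponents $p$ and $p\pm\eps$, the error in Proposition \ref{p:key} is $O(\psi^{p+2\eps-\alpha})$. By Lemma \ref{l:F}(iii), $\lambda_{p-\eps}\le\lambda_p=0$ and $\lambda_{p+\eps}\ge c>0$. So both $-r^\alpha Lu$ and $r^\alpha Lv$ are at least $(c-C\psi^\eps)\psi^{p+\eps-\alpha}$. Hence there is a constant $a_0\in(0,1/2)$ such that
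\begin{equation}\label{e:signs}
Lu\le0\quad\text{on }\{\delta<a_0r\},\qquad\quad Lv\ge-Cr^{-\alpha}\1_{\{\delta\ge a_0r\}}\quad\text{on }D .
\end{equation}

\begin{lemma}\label{l:Hopf}
For $x\in D$ and $0<r\le r_0$, we have $G_{B_D(x,r)}\1_{\{\delta\ge a_0r\}}(x)\gtrsim r^\alpha\omega_r(x)^p$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\phi(x)=0$ and $\phi=1$ outside $B(x,r)$. Then $v(x)\ge\psi(x)^p$, $v\le2\psi^p$ on $D$, and $v\le0$ outside $B(x,r)$. So $v\le C(nr)^{-p}$ outside $U_n:=B_D(x,r)\cap\{\delta>1/n\}$. Lemma \ref{l:Dynkin}(ii) for $U_n$ and \eqref{e:signs} give
$$
\psi(x)^p\le C(nr)^{-p}+Cr^{-\alpha}G_{B_D(x,r)}\1_{\{\delta\ge a_0r\}}(x).
$$
Let $n\to\infty$.
\end{proof}

Let $f\in\sC$ be non-negative, and let $\Theta$ be smooth and concave on $[0,\infty)$ with $\Theta(0)=0$. Put $\Delta_\Theta(s,t):=\Theta(s)+\Theta'(s)(t-s)-\Theta(t)\ge0$. Since $\Theta(s)\ge s\Theta'(s)$ and $\kappa\ge0$, the definition \eqref{e:L} gives
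\begin{equation}\label{e:concave}
L(\Theta\circ f)(x)\le\Theta'(f(x))Lf(x)-\int_D\Delta_\Theta(f(x),f(y))J(x,y)\,dy .
\end{equation}

\begin{lemma}\label{l:h}
There is $h\in\sC$ with $h\asymp(\delta\wedge1)^p$ and $Lh\le0$ on $D$.
\end{lemma}

\begin{proof}
Take $u$ from \eqref{e:barriers} with $r=r_0$, so that $\psi^p\le u\le2\psi^p$. Let $h:=\Theta\circ u$, where $\Theta$ is smooth, concave and non-decreasing, is the identity near $0$, and is constant on $[a_0^p,\infty)$. On $\{\delta<a_0r_0\}$ we have $Lu\le0$, and elsewhere $\Theta'(u)=0$. So $Lh\le0$ by \eqref{e:concave}.
\end{proof}

\subsection{Green potentials}

Put $a:=a_0r_0/(2R_0)$. Given $r\in(0,R_0]$, define the layers
$$
S_t:=\{w\in D:at\le\omega_r(w)\le2t\},\qquad0<t\le2 .
$$

\begin{prop}\label{p:layer}
Let $x\in\overline D$, $0<r\le R_0$, $B=B_D(x,r)$ and $0<t\le2$. Then
\begin{align}
G_B\1_{S_t}(z)&\lesssim r^\alpha t^{\alpha-p}(\omega_r(z)\wedge t)^p&&\text{for }z\in B,\label{e:layer-up}\\
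G_B\1_{S_t}(x)&\gtrsim r^\alpha t^{\alpha-p}\omega_r(x)^p&&\text{if }x\in D\text{ and }\omega_r(x)\le t.\label{e:layer-low}
\end{align}
\end{prop}

\begin{proof}
For \eqref{e:layer-low}, apply Lemma \ref{l:Hopf} with the radius $\rho=tr\,r_0/(2R_0)\le r_0\wedge(tr/2)$. We have $B_D(x,\rho)\subset B$, $B_D(x,\rho)\cap\{\delta\ge a_0\rho\}\subset S_t$ and $\omega_\rho(x)\ge\omega_r(x)/t$, so the bound follows.

For \eqref{e:layer-up}, suppose first that $t\ge1/2$ and $\delta(x)>4r$. Then $\omega_r=1$ on $B$. Lemma \ref{l:Dynkin}(i) for the indicator of $B(x,3r)\setminus B(x,2r)$ gives $1\gtrsim r^{-\alpha}\E_z\tau_B$, as required.

In the remaining cases put $\rho:=tr$. Then $B\cap S_t\subset S:=D\cap\{a\rho\le\delta\le10\rho\}$. Apply \eqref{e:concave} with $f=h/\rho^p$ and
$$
\Theta(s)=\frac s{1+s},\qquad\Delta_\Theta(s,s')=\frac{(s-s')^2}{(1+s)^2(1+s')}.
$$
It gives $L(\Theta\circ f)\le0$ on $D$. Let $w\in S$, so that $f(w)\asymp1$. For a small constant $c$, the points $y$ of the ball $B(2c\rho\e_d,c\rho)$ in CS$_{Q_w}$ satisfy $c\rho\le\delta(y)\le3c\rho$, $f(y)\le f(w)/2$ and $J(w,y)\gtrsim\rho^{-d-\alpha}$. Hence $-L(\Theta\circ f)\gtrsim\rho^{-\alpha}\1_S$. By Lemma \ref{l:Dynkin}(iii),
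$$
G_B\1_S(z)\lesssim\rho^\alpha\Theta(f(z))\lesssim\rho^\alpha\omega_\rho(z)^p\lesssim r^\alpha t^{\alpha-p}(\omega_r(z)\wedge t)^p .
$$
\end{proof}

Call a measurable $g:(0,2]\to[0,\infty]$ \emph{doubling} if $g(s)\asymp g(t)$ whenever $1/2\le s/t\le2$. Constants below may depend on the constant in this comparison. For such $g$,
$$
g(\omega_r(w))\asymp\int_0^2g(t)\1_{S_t}(w)\frac{dt}t,\qquad w\in D .
$$
Integrating Proposition \ref{p:layer} therefore gives the following.

\begin{corollary}\label{c:pot}
Let $x\in\overline D$, $0<r\le R_0$ and $B=B_D(x,r)$, and let $g$ be doubling. Then
\begin{align}
G_B(g\circ\omega_r)(z)&\lesssim r^\alpha\int_0^2t^{\alpha-p}(\omega_r(z)\wedge t)^pg(t)\frac{dt}t&&\text{for }z\in B,\label{e:pot-up}\\
G_B(g\circ\omega_r)(x)&\gtrsim r^\alpha\omega_r(x)^p\int_{\omega_r(x)}^2t^{\alpha-p}g(t)\frac{dt}t&&\text{if }x\in D.\label{e:pot-low}
\end{align}
\end{corollary}

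\section{The boundary Harnack principle}\label{s:bhp}

The next proposition holds for all admissible $p$. It supplies the upper bounds in both Theorem \ref{t:BHP} and Theorem \ref{t:Green}.

\begin{prop}\label{p:sup}
Let $x\in D$ and $0<r\le R_0$, and let $f\ge0$ be regular harmonic in $B=B_D(x,r)$. Suppose that $g$ is doubling and
\begin{equation}\label{e:hyp}
\int_Df(y)\,j\big(\delta(w),\delta(y),r+|x-y|\big)\,dy\lesssim g(\omega_r(w))\qquad\text{for }w\in B .
\end{equation}
Then
$$
f(x)\lesssim K\omega_r(x)^p,\qquad\text{where }K:=r^\alpha\int_0^2t^{\alpha-p}g(t)\frac{dt}t .
$$
\end{prop}

\begin{proof}
Let $H$ be the multiple of $h$ with $H(x)=\omega_r(x)^p$. Then $H\asymp\omega_r^p$ on $B$. Indeed, if $\delta(x)\le2r$, then $h\asymp r^p\omega_r^p$ on $B$, and otherwise $h\asymp h(x)$ and $\omega_r=1$ on $B$.

We may assume that $f/H$ is bounded. To see this, let $f_n(z):=\E_z(f\wedge nH)(Y_{\tau_B})$ for $z\in D$. These functions are regular harmonic in $B$ and increase to $f$, so they satisfy \eqref{e:hyp}. By Lemma \ref{l:Dynkin}(iii), $f_n\le nH$.

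Put $m(s):=\sup\{f(z)/H(z):z\in D,\ |z-x|\le s\}$. Let $s\ge0$ and $0<\rho\le r_0$ satisfy $s+2\rho<r$. Take $z\in D$ with $|z-x|\le s$, and let $\tau:=\tau_{B_D(z,\rho)}$. We estimate $f(z)=\E_zf(Y_\tau)$ by separating near and far exits.

\smallskip\noindent\emph{Near exits.} For $w\in B_D(z,\rho)$ with $\delta(w)\ge a_0\rho$ and $y\in A:=A(z,\rho)$, we have $J(w,y)\gtrsim\rho^{-d-\alpha}$. Lemmas \ref{l:Dynkin}(i) and \ref{l:Hopf} give $\P_z(Y_\tau\in A)\gtrsim\omega_\rho(z)^p$. By Lemma \ref{l:geom}(iii),
$$
\E_z[h(Y_\tau);Y_\tau\in A]\gtrsim\big((\delta(z)+\rho)\wedge1\big)^p\omega_\rho(z)^p\gtrsim h(z).
$$
Since $\E_zh(Y_\tau)\le h(z)$, there is a constant $\vartheta\in(0,1)$ with $\E_z[h(Y_\tau);|Y_\tau-z|\le2\rho]\le\vartheta h(z)$. Therefore
$$
\E_z[f(Y_\tau);|Y_\tau-z|\le2\rho]\le\vartheta\,m(s+2\rho)H(z).
$$

\noindent\emph{Far exits.} For $w\in B_D(z,\rho)$ and $|y-z|>2\rho$, we have $|w-y|\le r+|x-y|\le(3r/\rho)|w-y|$. By \eqref{e:j} and \eqref{e:Bbound}, $J(w,y)\lesssim(r/\rho)^Nj(\delta(w),\delta(y),r+|x-y|)$. Lemma \ref{l:Dynkin}(i), \eqref{e:hyp} and \eqref{e:pot-up} now give
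$$
\E_z[f(Y_\tau);|Y_\tau-z|>2\rho]\lesssim(r/\rho)^NG_B(g\circ\omega_r)(z)\lesssim(r/\rho)^NKH(z).
$$

Adding the two estimates, we obtain
$$
m(s)\le\vartheta\,m(s+2\rho)+C(r/\rho)^NK .
$$
Fix $\xi\in(0,1)$ with $\xi^N>\vartheta$ and $(1-\xi)R_0\le r_0$. For $s_k:=(1-\xi^k)r$ the last inequality gives $m(s_k)\le\vartheta\,m(s_{k+1})+C'\xi^{-kN}K$. Since $m$ is bounded, iteration yields
$$
\frac{f(x)}{\omega_r(x)^p}=m(0)\le C'K\sum_{k\ge0}(\vartheta\xi^{-N})^k\lesssim K .
$$
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{t:BHP}}]
Put $\rho:=r/40\le r_0$ and
$$
k(y):=j\big(r,\delta(y),r+|y-Q|\big),\qquad T(E):=r^\alpha\int_{D\cap E}f(y)k(y)\,dy .
$$
We prove that
\begin{equation}\label{e:factor}
f(x)\asymp(\delta(x)/r)^p\,T(D)\qquad\text{for }x\in B_D(Q,r/2),
\end{equation}
which implies the theorem. For every $x\in B_D(Q,3r/4)$, the function $f$ is regular harmonic in $B_D(x,\rho)$ by Lemma \ref{l:Dynkin}(iv). Also $\rho+|x-y|\asymp r+|y-Q|$ and $\omega_\rho(x)\asymp\delta(x)/r$.

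\smallskip\noindent{\bf Upper bound:} For $w\in B_D(x,\rho)$ we have $\delta(w)\le r$. Since $p<\alpha+(\beta_1\wedge\beta_2)$, \eqref{e:decay} gives
$$
j(\delta(w),\delta(y),\rho+|x-y|)\lesssim\omega_\rho(w)^\gamma k(y)\qquad\text{for all }y\in D .
$$
Apply Proposition \ref{p:sup} with radius $\rho$ and $g(t)=r^{-\alpha}T(D)\,t^\gamma$. As $p<\alpha+\gamma$, we have $K\lesssim T(D)$.

\smallskip\noindent{\bf Lower bound:} Let $x\in B_D(Q,3r/4)$. If $w\in B_D(x,\rho)$, $\delta(w)\ge a_0\rho$ and $|y-x|\ge2\rho$, then $J(w,y)\asymp k(y)$. Lemmas \ref{l:Dynkin}(i) and \ref{l:Hopf} give
\begin{equation}\label{e:low}
f(x)\gtrsim(\delta(x)/r)^p\,T\big(B(x,2\rho)^c\big).
\end{equation}
To recover the missing ball, let $x\in B_D(Q,r/2)$ and $A:=A(x,\rho)\subset B_D(Q,3r/4)$. For $x'\in A$ we have $\delta(x')\asymp r$ and $k(x')\asymp r^{-d-\alpha}$, and $B(x',2\rho)$ is disjoint from $B(x,2\rho)$. So \eqref{e:low} at $x'$ gives $f(x')\gtrsim T(B(x,2\rho))$. Integrating over $A$,
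$$
T\big(B(x,2\rho)^c\big)\ge T(A)\gtrsim T(B(x,2\rho)).
$$
Thus $T(B(x,2\rho)^c)\gtrsim T(D)$, and \eqref{e:low} completes the proof of \eqref{e:factor}.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{t:fail}}]
Take $P=(\wt P,\Psi(\wt P))\in\partial D$ in CS$_Q$ with $|\wt P|=5r$, so that $5r\le|P-Q|\le6r$. For $0<s\le1$ let $A_s$ be the ball $B(sr\e_d,sr/2)$ in CS$_P$. Put $U:=B_D(Q,2r)$ and
$$
f_s(x):=\frac{r^d}{|A_s|}\P_x(Y_{\tau_U}\in A_s),\qquad W(s):=\int_0^2t^{\alpha-p}b(t,s)\frac{dt}t .
$$
The function $f_s$ is regular harmonic in $U$, and $W(s)<\infty$ by \eqref{e:decay}. By Lemma \ref{l:Dynkin}(i), $f_s\asymp r^{-\alpha}G_U[b(\omega_r(\cdot),s)]$ on $U$. Apply \eqref{e:pot-up} to $U$, using $\omega_{2r}\asymp\omega_r$ and $b(t,s)\lesssim b(1,s)$, and apply \eqref{e:pot-low} to $B_D(x,r)\subset U$. For $x\in B_D(Q,r)$ we get
$$
\omega_r(x)^p\int_{\omega_r(x)}^2t^{\alpha-p}b(t,s)\frac{dt}t\ \lesssim\ f_s(x)\ \lesssim\ \big(\omega_r(x)^pW(s)\big)\wedge b(1,s).
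$$
In particular, $f_s\in\mathcal H(Q,r)$ and $f_s>0$ in $B_D(Q,r)$.

Suppose that a constant $C$ as in the statement exists. Taking $f=f_s$, $g=f_1$ and a fixed $y$, we find $f_s(x)\le C'b(1,s)\omega_r(x)^p$ for $x\in B_D(Q,r/2)$, with $C'$ independent of $s$ and $x$. Letting $x\to Q$ shows that $W(s)/b(1,s)$ is bounded. However, $\Phi_2(t)\asymp\Phi_2(t/\wh R)$, so Fatou's lemma and {\bf (F)} give
$$
\liminf_{s\to0}\frac{W(s)}{b(1,s)}\ge\liminf_{s\to0}\int_s^{\wh R}t^{\alpha-p}\,\frac{\Phi_2(t)\ell(s/t)}{\ell(s)}\,\frac{dt}t\ge c\int_0^{\wh R}\frac{dt}t=\infty .
$$
This is a contradiction.
\end{proof}

\section{Sharp estimates of the Green function}\label{s:green}

In this section $D$ is bounded. Note that $b(t,t)=\Phi_1(t)\Phi_2(t)$. Restricting the integral that defines $\Upsilon(\sigma)$ to $[\sigma,2\sigma]$, we get, for $0<\sigma\le1$,
\begin{equation}\label{e:Ups}
\Upsilon(\sigma)\gtrsim\sigma^{2\alpha-2p}b(\sigma,\sigma),\qquad\text{and hence}\qquad\Upsilon(\sigma/4)\asymp\Upsilon(\sigma).
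\end{equation}
The upper bound will be reduced to the following integral.

\begin{lemma}\label{l:I}
For $0<\sigma\le1$,
$$
\sI(\sigma):=\int_0^2\!\!\int_0^2(st)^{\alpha-p}(\sigma\wedge s)^p\,b(s,t)\,\frac{ds}s\frac{dt}t\lesssim\sigma^p\,\Upsilon(\sigma).
$$
\end{lemma}

\begin{proof}
Replacing $\sigma\wedge s$ by $\sigma\wedge(s\vee t)$ makes the integrand larger and symmetric, so we may then integrate over $s\le t$ only. By \eqref{e:decay}, $\int_0^ts^{\alpha-p}b(s,t)\,ds/s\lesssim t^{\alpha-p}b(t,t)$. Hence
$$
\sI(\sigma)\lesssim\int_0^2t^{2\alpha-2p}(\sigma\wedge t)^pb(t,t)\frac{dt}t=\sigma^p\Upsilon(\sigma)+\int_0^\sigma t^{2\alpha-p}b(t,t)\frac{dt}t .
$$
For $t\le\sigma$, Lemma \ref{l:b} gives $b(t,t)\lesssim b(t,\sigma)\lesssim(t/\sigma)^\gamma b(\sigma,\sigma)$. So the last integral is $O(\sigma^{2\alpha-p}b(\sigma,\sigma))$, and \eqref{e:Ups} finishes the proof.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{t:Green}}]
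For $x\ne y$ write $\omega:=\omega_{|x-y|}$.

\smallskip\noindent{\bf Upper bound:} Fix $x$. Let $r_k:=2^{-k}\mathrm{diam}(D)$ and $B_k:=B_D(x,r_k)$, so that $B_0=D$. Let $\varphi\ge0$ be a Borel function vanishing near $x$. Then
$$
G_D\varphi(x)=\sum_{k\ge0}f_k(x),\qquad f_k(z):=\E_z\int_{\tau_{B_{k+1}}}^{\tau_{B_k}}\varphi(Y_t)\,dt .
$$
By the strong Markov property, $f_k$ is regular harmonic in $B_{k+1}$. It is at most $G_{B_k}\varphi$, which vanishes outside $B_k$. So $f_k$ satisfies \eqref{e:hyp} in $B_{k+1}$ with the doubling function
$$
g(t):=r_k^{-d-\alpha}\int_{B_k}G_{B_k}\varphi(y)\,b(t,\omega_{r_k}(y))\,dy .
$$
By the symmetry of $G_{B_k}$ and \eqref{e:pot-up},
$$
g(t)\lesssim r_k^{-d}\int_{B_k}\varphi(y)\int_0^2s^{\alpha-p}(\omega_{r_k}(y)\wedge s)^p\,b(t,s)\,\frac{ds}s\,dy .
$$
Proposition \ref{p:sup} therefore gives
$$
f_k(x)\lesssim r_k^{\alpha-d}\omega_{r_k}(x)^p\int_{B_k}\varphi(y)\,\sI(\omega_{r_k}(y))\,dy .
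$$
Now sum over $k$. A given $y$ appears only in the terms with $r_k>|x-y|$, and for these $\omega_{r_k}\le\omega$. Also $\sI$ is non-decreasing and $d>\alpha$. Since $\varphi$ is arbitrary, Lemma \ref{l:I} shows that for a.e.\ $y$,
\begin{equation}\label{e:Gup}
G(x,y)\lesssim|x-y|^{\alpha-d}\omega(x)^p\omega(y)^p\,\Upsilon(\omega(y)).
\end{equation}
For an arbitrary $y\ne x$, this inequality holds $\P_y$-a.s.\ with $Y_{1/n}$ in place of $y$ for all large $n$, by absolute continuity. The right side is continuous at $y$, and $G(x,Y_{1/n})\to G(x,y)$ because $G(x,\cdot)$ is excessive. So \eqref{e:Gup} holds for all $x\ne y$. Since $G$ is symmetric, we may assume $\delta(x)\le\delta(y)$, and then \eqref{e:Gup} is the required bound.

\smallskip\noindent{\bf Lower bound:} Let $r:=|x-y|/4$, $U:=B_D(x,r)$ and $V:=B_D(y,r)$. For $w\in U$ and $z\in V$,
$$
J(w,z)\asymp r^{-d-\alpha}b(\omega_r(w),\omega_r(z))\gtrsim r^{-d-\alpha}\int_0^2b(t,t)\1_{S_t}(w)\1_{S_t}(z)\frac{dt}t .
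$$
Also $\int_{V\cap S_t}G(z,y)\,dz\ge G_V\1_{S_t}(y)$. By excessiveness, Lemma \ref{l:Dynkin}(i) and \eqref{e:layer-low},
\begin{align*}
G(x,y)&\ge\E_x[G(Y_{\tau_U},y);Y_{\tau_U}\in V]\gtrsim r^{-d-\alpha}\int_0^2b(t,t)\,G_U\1_{S_t}(x)\,G_V\1_{S_t}(y)\,\frac{dt}t\\
&\gtrsim r^{\alpha-d}\omega_r(x)^p\omega_r(y)^p\,\Upsilon\big(\omega_r(x)\vee\omega_r(y)\big).
\end{align*}
Since $\omega\le\omega_r\le4\omega$, the required bound follows from \eqref{e:Ups}.

On the diagonal both sides of the estimate are infinite. Indeed, $G(x,x)=\lim_nG(x,Y_{1/n})=\infty$ $\P_x$-a.s., by the lower bound just proved.
\end{proof}

\end{document}
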